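\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Localization for monotone potentials]{A short proof of all couplings localization for quasiperiodic operators with monotone potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jitomirskaya and Kachkovskiy that the operators
$$
(H(x)\psi)(m)=\psi(m+1)+\psi(m-1)+\lambda v(x+m\alpha)\psi(m),
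$$
with $v$ Lipschitz monotone on the period, $\alpha$ Diophantine and $\lambda>0$ arbitrary, have uniform Lyapunov localization for almost every $x$. An average over the translates of one box takes the place of the large deviation theorem. The Lyapunov rate then follows without continued fractions, interpolation, or iteration of the resolvent identity.
\end{abstract}
\maketitle

\section{Introduction}

In one dimension, a random potential localizes however weak it is, whereas a weak analytic quasiperiodic potential leaves the spectrum absolutely continuous. Jitomirskaya and Kachkovskiy \cite{JK} discovered that quasiperiodic potentials which increase over the period, and hence jump at its end, behave in this respect like random ones. The jump was already known to make the Lyapunov exponent positive at almost every energy \cite{DK}. The difficulty is to pass from positivity to localization, and the purpose of this paper is to do so by an elementary argument.

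The operators in question act on $\ell^2(\Z)$ by
\begin{equation}\label{h}
(H(x)\psi)(m)=\psi(m+1)+\psi(m-1)+\lambda v(x+m\alpha)\psi(m).
\end{equation}
Here $\alpha$ is irrational, $\lambda>0$, and $v$ is $1$-periodic, with $v(0)=0$, $v(1-0)=1$ and, for some $\gamma_\pm>0$,
\begin{equation}\label{mon}
\gamma_-(y-x)\le v(y)-v(x)\le\gamma_+(y-x),\qquad 0\le x\le y<1.
\end{equation}

The proof in \cite{JK} has three stages. First, the eigenvalues of boxes whose lengths are continued fraction denominators of $\alpha$ are shown to be almost invariant under the shift and to repel each other. Next, this is combined with a uniform upper bound from \cite{JM} to give a large deviation theorem for the determinants. Finally, the scheme of \cite{J} yields square summability, and an iterated Green's function expansion yields the rate of decay. The method was extended to unbounded potentials in \cite{Kach} and to circle maps in \cite{KZ}. It was streamlined in \cite{JK2}, where the large deviation theorem is derived from the Thouless formula and the sharp arithmetic threshold is reached; see \cite{JLS,Cao} for further extensions. The argument of \cite{JK2} still goes through estimates of counting functions at continued fraction scales, large deviations, and a block expansion.

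Our proof runs as follows. The eigenvalues of a box of length $n$ form $n$ monotone branches. By the Diophantine condition, the translates of the box at which a given branch comes close to an energy $E$ are sparse. Given slightly more than $n$ consecutive translates, we discard the worst one for each branch and average over the rest. This produces a translate whose Green's function decays at the Lyapunov rate, up to a factor $e^{\eps n}$. To estimate an eigenfunction centered at $0$ at a distant site $m$, we take $n\approx 2m$. The good translate cannot contain $0$ deep in its interior. All the remaining candidates nearly coincide with $[0,2m]$, so the Poisson formula in this single box gives the full rate at $m$.

Several ingredients come from earlier work. The monotone branches are those of \cite{Kach} and \cite[Proposition 3.1]{JK2}; we include a direct proof. Truncation of the logarithm in the Thouless formula is used in \cite[Section 4]{JK2}. The idea of taking more translates than the determinant has zeros, and of excluding those around the origin, is due to Jitomirskaya \cite{J}. Removing the worst term from a logarithmic sum along an orbit is a familiar device, see \cite{AJ}. What we add is the averaging in Lemma \ref{avg} and the one-box argument of Theorem \ref{decay}. Together they make any quantitative information on the distribution of eigenvalues unnecessary: weak convergence to the density of states, with no rate, is enough.

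\section{Preliminaries: density of states and Lyapunov exponent}

Put $c=\lambda\gamma_-$ and $I=[-2,\lambda+2]$. Let $H_n(x)$ be the Dirichlet restriction of $H(x)$ to $\{0,\dots,n-1\}$, with eigenvalues $\mu_1(x)\le\dots\le\mu_n(x)$. Let $P_n(x,E)=\det(H_n(x)-E)$ and $P_0=1$. The spectra of $H(x)$ and $H_n(x)$ lie in $I$. The density of states measure and the Lyapunov exponent are
$$
N(B)=\int_0^1\langle \mathbf 1_B(H(x))e_0,e_0\rangle\,dx,\qquad
L(E)=\lim_{n\to\infty}\frac1n\int_0^1\ln\|M_n(x,E)\|\,dx\ge0,
$$
where $M_n$ is the $n$-step transfer matrix of \eqref{h}.

We quote three general results, each of which is also quoted in \cite{JK}.
\begin{itemize}
\item[(A)] \emph{The Thouless formula} \cite[Chapter 9]{CFKS}. For every real $E$,
$$
L(E)=\int\ln|E'-E|\,N(dE').
$$
In particular, $L\le\Gamma:=\ln(\lambda+4)$ on $I$.
\item[(B)] \emph{Generalized eigenfunctions} \cite[Chapter VII]{Ber}. The spectral measure of $H(x)$ is carried by the energies $E$ for which $H(x)\psi=E\psi$ has a nonzero solution with $|\psi(k)|\le A(1+|k|)$ for some $A$.
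\item[(C)] \emph{The Damanik--Killip theorem} \cite[Theorem 1]{DK}. If $\alpha$ is irrational and a bounded sampling function on $\R/\Z$ is continuous except for one jump, then there is no absolutely continuous spectrum. Equivalently, by Kotani's theorem \cite{Sim}, the set $Z=\{E\colon L(E)=0\}$ has Lebesgue measure zero.
\end{itemize}

For $\eta>0$, define the truncated logarithm and the truncated exponent by
$$
\ell_\eta(t)=\ln\max\{|t|,\eta\},\qquad L_\eta(E)=\int\ell_\eta(E'-E)\,N(dE').
$$
By (A), $L_\eta\ge L$. The following lemma is standard.

\begin{lemma}\label{weak}
For $g\in C(I)$, we have $\frac1k\tr g(H_k(x))\to\int g\,dN$ uniformly in $x$. Consequently, for each fixed $\eta>0$,
$$
R_\eta(n):=\max_{1\le k\le n}\ \sup_{x\in\R,\,E\in I}\bigl|\tr\ell_\eta(H_k(x)-E)-kL_\eta(E)\bigr|=o(n).
$$
\end{lemma}

\begin{proof}
Let $g$ be a polynomial and $\varphi(x)=\langle g(H(x))e_0,e_0\rangle$. Only boundedly many diagonal entries of $g(H_k(x))$ feel the boundary, so
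$$
\tr g(H_k(x))=\sum_{j=0}^{k-1}\varphi(x+j\alpha)+O(1).
$$
The function $\varphi$ is a polynomial in translates of $v$, hence Riemann integrable. By Weyl's equidistribution theorem, its averages converge to $\int_0^1\varphi=\int g\,dN$ uniformly in $x$. Polynomial approximation extends this to $g\in C(I)$, uniformly on compact subsets of $C(I)$. The family $\{\ell_\eta(\cdot-E)\colon E\in I\}$ is such a subset.
\end{proof}

\section{Main results}

Write $\|x\|=\dist(x,\Z)$. The frequency $\alpha$ is \emph{Diophantine} if, for some $\kappa,\tau>0$,
\begin{equation}\label{dio}
\|k\alpha\|\ge\kappa|k|^{-\tau},\qquad k\in\Z\setminus\{0\}.
\end{equation}
All constants below may depend on $\alpha$, $\lambda$ and $v$.

The first statement is from \cite{JK}, with the constant as in \cite{Kach}.

\begin{theorem}\label{ids}
For every irrational $\alpha$, the measure $N$ is absolutely continuous, with density at most $1/(\lambda\gamma_-)$.
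\end{theorem}

The second is the main theorem of \cite{JK}.

\begin{theorem}\label{main}
Let $\alpha$ be Diophantine and $\lambda>0$. For almost every $x$, the operator $H(x)$ has pure point spectrum, $L$ is positive at all of its eigenvalues, and uniform Lyapunov localization holds. That is, for every $\delta>0$ there is $C(\delta)$ such that every eigenfunction $\psi$ with eigenvalue $E$ and $\|\psi\|_{\ell^\infty}=|\psi(n_0)|=1$ satisfies
\begin{equation}\label{ull}
|\psi(n)|\le C(\delta)\,e^{-(L(E)-\delta)|n-n_0|},\qquad n\in\Z.
\end{equation}
The constant $C(\delta)$ does not depend on $x$, $E$ or $\psi$.
\end{theorem}

\begin{cor}\label{large}
If, in addition, $\lambda>2e/\gamma_-$, then $\inf L>0$ and the conclusions of Theorem $\ref{main}$ hold for every $x$.
\end{cor}

\begin{remark}
The upper bound in \eqref{mon} is needed only to make $v$ continuous on $[0,1)$, so that (C) applies. Condition \eqref{dio} is used once, in Lemma \ref{avg}. We do not recover the sharp arithmetic threshold of \cite{JK2}.
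\end{remark}

Theorem \ref{ids} is proved in Section \ref{s:ids}. The proof of Theorem \ref{main} and Corollary \ref{large} occupies Sections \ref{s:avg}--\ref{s:main}.

\section{Eigenvalue branches and Lipschitz continuity of the IDS}\label{s:ids}

\begin{lemma}\label{branch}
The eigenvalues of $H_n(x)$ can be listed as $\Lambda_1(x),\dots,\Lambda_n(x)$, where each $\Lambda_i$ is $1$-periodic and, on some interval $D_i=[t_i,t_i+1)$, satisfies
\begin{equation}\label{incr}
\Lambda_i(y)-\Lambda_i(x)\ge c(y-x),\qquad x\le y.
\end{equation}
In particular,
\begin{equation}\label{sep}
|\Lambda_i(y)-\Lambda_i(x)|\ge c\,\|y-x\|\qquad\text{for all }x,y\in\R.
\end{equation}
\end{lemma}

\begin{proof}
The function $J(x)=\sum_{k=0}^{n-1}\lfloor x+k\alpha\rfloor$ counts the jumps of the diagonal entries. It is nondecreasing and right continuous, and $J(x+1)=J(x)+n$. Define
$$
\Lambda_i(x)=\mu_{i+J(x)}(x),
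$$
with the index of $\mu$ read modulo $n$. This is a $1$-periodic relabeling of the eigenvalues. Let $D_i=\{x\colon 1\le i+J(x)\le n\}$. Then $D_i=[t_i,t_i+1)$, where $t_i=\min\{x\colon i+J(x)\ge1\}$.

Take $x\le y$ in $D_i$, and put $j=i+J(x)$ and $r=J(y)-J(x)$, so that $1\le j\le j+r\le n$. For all but at most $r$ indices $k$, we have $\lfloor x+k\alpha\rfloor=\lfloor y+k\alpha\rfloor$, and then $\lambda v(y+k\alpha)-\lambda v(x+k\alpha)\ge c(y-x)$. Hence $H_n(y)\ge H_n(x)+c(y-x)$ as quadratic forms on a subspace of codimension at most $r$. The min-max principle gives $\mu_{j+r}(y)\ge\mu_j(x)+c(y-x)$, which is \eqref{incr}. To get \eqref{sep}, move $x$ and $y$ into $D_i$ by integer shifts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ids}]
Let $U$ be an open interval. By \eqref{incr}, the set $\{x\in D_i\colon\Lambda_i(x)\in U\}$ has measure at most $|U|/c$. By Lemma \ref{weak},
$$
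N(U)\le\liminf_{n\to\infty}\frac1n\int_0^1\#\{i\colon\Lambda_i(x)\in U\}\,dx\le\frac{|U|}{c}.\qedhere
$$
\end{proof}

\section{Averaging along a trajectory of the rotation}\label{s:avg}

Let $\ln^+=\max\{\ln,0\}$. We measure how resonant a box is by
$$
S_{n,\eta}(x,E)=\sum_{i=1}^n\ln^+\frac{\eta}{|\Lambda_i(x)-E|}\in[0,+\infty].
$$
This is exactly the error made by truncating the logarithm:
\begin{equation}\label{det}
\ln|P_n(x,E)|=\tr\ell_\eta(H_n(x)-E)-S_{n,\eta}(x,E).
\end{equation}

\begin{lemma}\label{avg}
Assume \eqref{dio}. There is a constant $C_0>0$ such that, for all $n,\eta,x,E$ and every set $W$ of consecutive integers with $|W|>n$,
$$
\min_{a\in W}S_{n,\eta}(x+a\alpha,E)\le C_0\,\eta^{1/\tau}\,\frac{n|W|}{|W|-n}.
$$
\end{lemma}

\begin{proof}
Let $d_i(a)=|\Lambda_i(x+a\alpha)-E|$ and $s>0$. If $a\ne a'$ and both $d_i(a)$ and $d_i(a')$ are less than $s$, then \eqref{sep} and \eqref{dio} give $2s>c\kappa|a-a'|^{-\tau}$. Such integers are therefore more than $(c\kappa/2s)^{1/\tau}$ apart. With $B=(2/c\kappa)^{1/\tau}$, we get
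\begin{equation}\label{count}
\#\{a\in W\colon d_i(a)<s\}\le 1+B|W|s^{1/\tau}.
\end{equation}

For each $i$, mark one point of $W$ at which $d_i$ is smallest. The set $W'$ of unmarked points has at least $|W|-n$ elements. If the set in \eqref{count} is nonempty, it contains the point marked for $i$. Hence at most $B|W|s^{1/\tau}$ of its elements lie in $W'$, and
$$
\sum_{a\in W'}\ln^+\frac{\eta}{d_i(a)}
=\int_0^\eta\#\{a\in W'\colon d_i(a)<s\}\,\frac{ds}{s}
\le\tau B|W|\,\eta^{1/\tau}.
$$
Summing over $i$ and dividing by $|W'|$ proves the lemma with $C_0=\tau B$.
\end{proof}

\section{Localization}\label{s:loc}

\begin{lemma}\label{poisson}
Let $\psi$ be any solution of $H(x)\psi=E\psi$, where $E\in I$. Let $a<k<b$ be integers and $n=b-a-1$. If $S=S_{n,\eta}(x+(a+1)\alpha,E)$ is finite, then
$$
|\psi(k)|\le e^{S+2R_\eta(n)}\left(e^{-L(E)(k-a)}|\psi(a)|+e^{-L(E)(b-k)}|\psi(b)|\right).
$$
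\end{lemma}

\begin{proof}
The restriction of $H(x)$ to $\{a+1,\dots,b-1\}$ is $H_n(y)$, where $y=x+(a+1)\alpha$. Since $S<\infty$, the energy $E$ is not an eigenvalue of it. The Poisson formula and Cramer's rule give
$$
|\psi(k)|\le\frac{|P_{b-k-1}(x+(k+1)\alpha,E)|\,|\psi(a)|+|P_{k-a-1}(y,E)|\,|\psi(b)|}{|P_n(y,E)|}.
$$
By \eqref{det} and the definition of $R_\eta$,
\begin{align*}
\ln|P_j(\,\cdot\,,E)|&\le jL_\eta(E)+R_\eta(n)\qquad(0\le j\le n),\\
\ln|P_n(y,E)|&\ge nL_\eta(E)-R_\eta(n)-S.
\end{align*}
This proves the claim with $L_\eta$ in place of $L$. It remains to recall that $L_\eta\ge L$.
\end{proof}

\begin{theorem}\label{decay}
Assume \eqref{dio}. For every $\delta\in(0,\Gamma]$ and $A\ge1$, there is $m_0(\delta,A)$ with the following property. Let $x\in\R$, let $E\in I$ satisfy $L(E)\ge\delta$, and let $\psi$ be a solution of $H(x)\psi=E\psi$ with $|\psi(0)|=1$ and $|\psi(k)|\le A(1+|k|)$ for all $k$. Then
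$$
|\psi(m)|\le e^{-(L(E)-\delta)|m|}\qquad\text{for }|m|\ge m_0(\delta,A).
$$
\end{theorem}

\begin{proof}
Put $\eps=\delta/(8\Gamma)\le1/8$, and define $\eta$ by $12\,C_0\eta^{1/\tau}=\delta\eps^2$. By Lemma \ref{weak}, we can choose $m_0\ge1/\eps$ so that
\begin{equation}\label{m0}
8Am\,e^{2R_\eta(2m)}<e^{\delta\eps m/2},\qquad m\ge m_0.
\end{equation}
These choices do not involve $x$, $E$ or $\psi$.

Let $m\ge m_0$ and $p=\lceil\eps m\rceil$, so that $\eps m\le p\le2\eps m\le m/4$. Consider the boxes $\{k\colon a<k<a+2m\}$, of length $n=2m-1$, for
$$
a\in W=\{p-2m,\dots,2p\}.
$$
We have $|W|\le3m$ and $|W|-n>\eps m$. By Lemma \ref{avg}, there is $a\in W$ with
$$
S_{n,\eta}(x+(a+1)\alpha,E)\le 6\,C_0\eta^{1/\tau}m/\eps=\delta\eps m/2.
$$
The points $a$ and $a+2m$ lie in $[-3m,3m]$, where $|\psi|\le4Am$. Thus Lemma \ref{poisson} and \eqref{m0} give
\begin{equation}\label{box}
|\psi(k)|<e^{\delta\eps m-L(E)\min\{k-a,\;a+2m-k\}},\qquad a<k<a+2m.
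\end{equation}

Suppose that $a\le-p$. Since $a+2m\ge p$, we may take $k=0$ in \eqref{box}, obtaining $1<e^{\delta\eps m-\delta p}\le1$. This is impossible, so $-p<a\le2p$. The point $k=m$ then lies in the box, at distance at least $m-2p\ge(1-4\eps)m$ from both $a$ and $a+2m$. By \eqref{box},
$$
|\psi(m)|\le e^{-L(E)m+(4\Gamma+\delta)\eps m}\le e^{-(L(E)-\delta)m}.
$$
The bound for $\psi(-m)$ follows in the same way from the reflected boxes $\{k\colon-a-2m<k<-a\}$, $a\in W$. They are again consecutive translates of one box, so Lemma \ref{avg} applies.
\end{proof}

\section{Proof of Theorem \ref{main}: pure point spectrum and uniformity}\label{s:main}

By (C) and Theorem \ref{ids}, $N(Z)=0$. The definition of $N$ then gives $\mathbf 1_Z(H(x))e_0=0$ for almost every $x$. Translation by $j$ conjugates $H(x)$ to $H(x+j\alpha)$, so the same holds for every $e_j$. Therefore $\mathbf 1_Z(H(x))=0$ for almost every $x$. Fix such an $x$, and note that no eigenvalue of $H(x)$ lies in $Z$.

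By (B), the spectral measure of $H(x)$ is carried by energies $E\in I$ that satisfy $L(E)>0$ and admit a nonzero solution $\psi$ of at most linear growth. After a translation and a normalization, $|\psi(0)|=1$. The translation changes the phase, but Theorem \ref{decay} holds for every phase. Applied with $\delta=L(E)/2$, it gives $\psi\in\ell^2(\Z)$. The spectral measure is thus carried by the countable set of eigenvalues, so the spectrum is pure point.

Now let $\psi$ be an eigenfunction as in Theorem \ref{main}. By translation, we may assume that $n_0=0$. If $L(E)<\delta$, then \eqref{ull} holds with constant $1$. Otherwise $\delta\le\Gamma$, and Theorem \ref{decay} applies with $A=1$. It gives \eqref{ull} with constant $1$ for $|n|\ge m_0(\delta,1)$. For the remaining $n$, we use $|\psi(n)|\le1$. Hence \eqref{ull} holds with $C(\delta)=e^{\Gamma m_0(\delta,1)}$ for $\delta\le\Gamma$, and with $C(\delta)=1$ for $\delta>\Gamma$. \qed

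\begin{proof}[Proof of Corollary \ref{large}]
Among probability densities bounded by $1/c$, the integral in (A) is smallest for the uniform density on $[E-c/2,E+c/2]$. So Theorem \ref{ids} gives $L(E)\ge\ln(c/2e)>0$ for every $E$. The set $Z$ is then empty, and the argument above applies to every $x$.
\end{proof}

\end{document}
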